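\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,esint}

\def\eps{\varepsilon}
\def\d{{\rm d}}
\def\e{{\rm e}}
\def\R{\mathbb{R}}
\def\h{{\rm H}}
\def\C{{\mathcal C}}
\def\B{{\mathcal B}}
\def\EE{{\mathcal E}}
\def\M{{\mathcal M}}
\def\l{\langle}
\def\r{\rangle}
\def\pt{\partial_t}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title[Coarsening with memory]{Optimal coarsening bounds\\ for phase-field equations with memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the time-fractional Cahn-Hilliard equation
$$\pt^\alpha u=\Delta(-\Delta u+u^3-u)$$
on a periodic box. Simulations indicate that its energy density decays like $t^{-\alpha/3}$.
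We prove that the decay cannot be faster, on time average and at most times,
with constants independent of the size of the box.
The same holds for epitaxial growth with slope selection, and the result extends to
nonincreasing completely positive memory kernels.
The proof rewrites the equation with a time-dependent kernel and
uses an integral inequality of Conti {\it et al.}\ \cite{CDGP}.
For every $\alpha\in(0,1]$, we also construct off-critical solutions showing that the exponent $\alpha/3$ is optimal,
and that the bound may fail at individual times.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
Let $\Omega=(\R/2\Lambda\mathbb Z)^d$ be a periodic box, with $\Lambda>0$ large.
Given $\alpha\in(0,1]$, we study for $t>0$ the equation
\begin{equation}
\label{CH}
\pt^\alpha u=\Delta\big(-\Delta u+W'(u)\big),\qquad W(u)=\tfrac14(1-u^2)^2,
\end{equation}
which models phase separation in a subdiffusive binary mixture.
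Here $\pt^\alpha$ is the Caputo derivative, and $\pt^1=\pt$.
The mean value $m\in(-1,1)$ of $u$ is conserved. After a transient,
the box splits into regions where $u\approx\pm1$. These regions grow in time, and their typical size
is measured by the reciprocal of the energy density
$$E(u)=\fint_\Omega\Big[\frac12|\nabla u|^2+W(u)\Big].$$
This process is known as {\it coarsening}. It also occurs in the model of epitaxial growth with slope selection
\begin{equation}
\label{MBE}
\pt^\alpha u=-\Delta^2u+\nabla\cdot\big[(|\nabla u|^2-1)\nabla u\big],\qquad d=2,
\end{equation}
where $u$ is the height of a film.

For both equations, Tang, Yu and Zhou \cite{TYZ} found numerically the law
\begin{equation}
\label{law}
E(u(t))\approx t^{-\alpha/3}.
\end{equation}
See also the simulations of \cite{CZZ,ZCW} and the formal asymptotics of \cite{TWY}.
Stationary solutions do not coarsen, so only one half of \eqref{law} can hold for all data,
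namely, the lower bound on the energy. For $\alpha=1$, this half was proved in a time-averaged form by
Kohn and Otto \cite{KO} for \eqref{CH}, and by Kohn and Yan \cite{KY} for \eqref{MBE}.
For $\alpha<1$, to the best of our knowledge, it has remained open.

The method of \cite{KO} combines a static inequality $EL\geq c_0$, where $L$ is a suitable norm of $u$,
with the dissipation relation
$$|\dot L|^2\leq-\dot E.$$
The latter is lost when $\alpha<1$. In fact, the energy of a fractional gradient flow
need not be monotone \cite{FRI}. The available substitutes are the bound
$E(u(t))\leq E(u_0)$ of \cite{TYZ}, the decrease of certain time averages of $E$ \cite{QTY},
and the decrease of $E$ plus a memory term \cite{AKA,LTZ}.
The last one controls $L$ by the {\it initial} energy, and leads to the exponent $\alpha/2$ only.
To reach $\alpha/3$, one has to show that the motion slows down as the energy gets smaller.

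Our approach comes from the theory of aging materials.
Conti, Danese, Giorgi and Pata \cite{CDGP} extended the history framework of Dafermos \cite{DAF}
to kernels $\mu_t(s)$ depending on time. They define the history variable through its representation formula, and
estimate it by an integral inequality, valid under an upper bound on $\pt\mu_t+\partial_s\mu_t$.
Although our equations have no aging, we can introduce it artificially. Both have the form
\begin{equation}
\label{EQ}
u=u_0+\ell*f,\qquad f=-\nabla E(u),
\end{equation}
with a nonincreasing kernel $\ell$. Given an increasing weight $w$, the function $g=wf$ satisfies
\begin{equation}
\label{aging}
u(t)-u_0=\int_0^t\mu_t(s)g(t-s)\d s,\qquad \mu_t(s)=\frac{\ell(s)}{w(t-s)}.
\end{equation}
This kernel fulfills $\pt\mu_t+\partial_s\mu_t\leq0$ for {\it every} $w$.
When $w=t^\alpha$ and $\alpha<1$, the inequality of \cite{CDGP} then yields
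$$E(u(t))+\frac{\|u(t)-u_0\|^2}{2\Gamma(1-\alpha)t^\alpha}\leq\frac{\alpha}{t^\alpha}\int_0^ty^{\alpha-1}E(u(y))\d y.$$
This single estimate replaces both the dissipation relation and the ODE argument of~\cite{KO}.

As a consequence, we obtain the lower bound in \eqref{law} on time average, and also pointwise outside a set of times
occupying about one third of the logarithmic scale, at most.
We then show that an exceptional set cannot be avoided, even for $\alpha=1$.
The example is a single interface advancing into a supersaturated phase.
Such diffusion-limited growth is classical in materials science \cite{ZEN}.
The difficulty is to exclude the nucleation of further interfaces, although the available energy is of order $\Lambda$.

\subsection*{Outline of the paper}
Sections 2 and 3 describe the kernels and the energies, and Section 4 contains the statements.
The integral inequality is proved in Section 5 and applied to \eqref{EQ} in Section 6.
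The coarsening bounds are deduced in Section 7, and their optimality in Section 8.
The Appendix collects some facts on states with one interface.

\subsection*{Notation}
The symbol $\fint$ is the mean value, and $*$ is the time convolution on $(0,t)$.
Inside a convolution, $t^a$ stands for the function $t\mapsto t^a$. The {\it dot} is the time derivative.

\section{The Memory Kernel}

\subsection{General assumptions}
We assume the following.

\smallskip
\begin{itemize}
\item[{\bf (K1)}] The function $\ell:(0,\infty)\to(0,\infty)$ is nonincreasing, and
$$\lambda(t)=\int_0^t\ell(s)\d s<\infty.$$
\item[{\bf (K2)}] For every $\nu>0$, the solution $S_\nu$ of $S_\nu+\nu\,\ell*S_\nu=1$
is nonnegative and nonincreasing.
\end{itemize}

\smallskip
\noindent
Condition {\bf (K2)} is the complete positivity of Cl\'ement and Nohel \cite{CN}, and it holds whenever $\ell$ is completely monotone.
We have $S_\nu=1-\nu\,(1*r_\nu)$, where $r_\nu+\nu\,\ell*r_\nu=\ell$. Hence
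$\nu r_\nu$ is nonnegative, with mass at most $1$.
This gives a well-known convexity inequality (cf.\ \cite{AKA,VZ}).

\begin{lemma}
\label{l-conv}
Let $f\in L^2(0,T)$ take values in a Hilbert space, and let $z=\ell*f$. Then
$$\|z\|^2\leq2\,\ell*\l f,z\r\quad\text{a.e.\ in }(0,T).$$
\end{lemma}

\begin{proof}
Since $z=\nu r_\nu*(z+f/\nu)$, the Jensen inequality gives
$$\|z\|^2-\nu r_\nu*\|z\|^2\leq r_\nu*\big[2\l f,z\r+\nu^{-1}\|f\|^2\big].$$
Apply the positive operator $\varphi\mapsto\varphi+\nu\,\ell*\varphi$, which inverts
$\varphi\mapsto\varphi-\nu r_\nu*\varphi$ and maps $r_\nu$ to $\ell$. Then let $\nu\to\infty$.
\end{proof}

\subsection{Admissible weights}
We call $w:[0,\infty)\to[0,\infty)$ {\it admissible} if it is nondecreasing, locally absolutely continuous,
positive for $t>0$, and $\ell*(1/w)$ is finite and nondecreasing. For instance, $w=1$ is admissible.

\begin{lemma}
\label{l-weight}
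For every $\gamma\in(0,1)$ there is an admissible weight $w$ such that
$$\frac{\sin\pi\gamma}{\pi}\lambda^\gamma\leq w\leq2\gamma\lambda^\gamma
\qquad\text{and}\qquad
w\,[\ell*(1/w)]\leq\frac{2\lambda}{1-\gamma}.$$
\end{lemma}

\begin{proof}
Since $S_\nu(t)\leq S_\nu\leq1$ on $[0,t]$, the equation in {\bf (K2)} gives
$$(1-\nu\lambda)_+\leq S_\nu\leq(1+\nu\lambda)^{-1}.$$
Define $w$ by
$$\frac1{w(t)}=\int_0^\infty\nu^{\gamma-1}S_\nu(t)\d\nu.$$
Integrating the bounds on $S_\nu$, we get
$\frac{\sin\pi\gamma}{\pi}\lambda^\gamma\leq w\leq\gamma(1+\gamma)\lambda^\gamma$.
By the Tonelli Theorem, $1/w$ is nonincreasing and locally absolutely continuous on $(0,\infty)$.
Thus $w$, which is monotone and vanishes at $0^+$, is locally absolutely continuous on $[0,\infty)$. Finally,
$$\ell*(1/w)=\int_0^\infty\nu^{\gamma-2}(1-S_\nu)\d\nu$$
is nondecreasing. As $1-S_\nu\leq\min\{1,\nu\lambda\}$, it is bounded by $\lambda^{1-\gamma}/[\gamma(1-\gamma)]$.
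\end{proof}

\subsection{A concrete example: the Caputo kernel}
Equations \eqref{CH} and \eqref{MBE} correspond to
\begin{equation}
\label{caputo}
\ell(s)=\frac{s^{\alpha-1}}{\Gamma(\alpha)},\qquad\lambda(t)=\frac{t^\alpha}{\Gamma(1+\alpha)}\leq2t^\alpha.
\end{equation}
Here the weights are explicit. If $0<\beta\leq\alpha$ and $\beta<1$, then $\ell*t^{-\beta}$ is a multiple of $t^{\alpha-\beta}$.
So $w=t^\beta$ is admissible, and
\begin{equation}
\label{w-caputo}
w\,[\ell*(1/w)]=\frac{\Gamma(1-\beta)}{\Gamma(1+\alpha-\beta)}\,t^\alpha\leq\frac{2t^\alpha}{1-\beta}.
\end{equation}

\begin{remark}
Our assumptions also cover sums of Caputo derivatives, tempered derivatives, and the ultraslow
derivative $\int_0^1\pt^\alpha\,\d\alpha$, for which $\lambda(t)\sim\log t$ (see \cite{VZ}).
\end{remark}

\section{Functional Setting}

\noindent
We treat the two models together. In both cases $\h$ is a Hilbert space of distributions with zero mean,
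with inner product $\l\cdot,\cdot\r$ and norm $\|\cdot\|$.

\smallskip
\noindent
$\bullet$ For \eqref{CH}, let $\h=H^{-1}$ with $\|v\|^2=\fint_\Omega|\nabla\Delta^{-1}v|^2$, and let $m\in(-1,1)$.

\smallskip
\noindent
$\bullet$ For \eqref{MBE}, let $\h=L^2$ with $\|v\|^2=\fint_\Omega v^2$, let $m=0$, and
$$E(u)=\fint_\Omega\Big[\frac12|\Delta u|^2+\frac14(1-|\nabla u|^2)^2\Big].$$

\smallskip
\noindent
We view $E$ as a lower semicontinuous map from $m+\h$ to $[0,\infty]$, and we set
$$L(u)=\|u-m\|.$$
Since $a^2-a+\frac14\geq0$ for all $a\in\R$, a Fourier expansion shows that $E+\frac18L^2$ is convex.
Accordingly, if $E(u)<\infty$, we write $\xi\in\partial E(u)$ when
\begin{equation}
\label{subd}
E(v)\geq E(u)+\l\xi,v-u\r-\tfrac18\|v-u\|^2,\quad\forall v\in m+\h.
\end{equation}
The set $-\partial E(u)$ has at most one element, the right-hand side of \eqref{CH} or \eqref{MBE}.

We need the static inequalities of \cite{KO} and \cite{KY}.

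\begin{lemma}
\label{l-int}
There is $c_0\in(0,\frac12]$, depending only on $m$ and $d$, such that
$$E(u)\leq c_0\quad\Longrightarrow\quad E(u)L(u)\geq c_0.$$
\end{lemma}

\begin{proof}
For \eqref{MBE}, this is the interpolation inequality of \cite{KY}.
For \eqref{CH}, we recall the argument of \cite{KO}, allowing $m\neq0$.
Let $\Phi'=\sqrt{2W}$. Then $\fint|\nabla\Phi(u)|\leq E$ and $|a-b|^2\leq C|\Phi(a)-\Phi(b)|$ for all $a,b$.
Hence the mollification $u_r$ of $u$ at scale $r>0$ satisfies
$$\fint|u-u_r|^2\leq CrE,\qquad\fint|u_r-m|^2\leq Cr^{-2}L^2.$$
On the other hand, $\fint|u-m|^2\geq1-m^2-2\sqrt E$. Choose $r^3=L^2/E$.
\end{proof}

\section{Statement of the Results}

\begin{definition}
Let $u_0\in m+\h$ with $E(u_0)<\infty$. A function $u\in\C([0,\infty),m+\h)$ is a solution to \eqref{EQ} if
$u=u_0+\ell*f$ for some $f\in L^2_{\rm loc}([0,\infty);\h)$ such that $-f(t)\in\partial E(u(t))$ for a.e.\ $t$.
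\end{definition}

The solution exists and is unique (Proposition \ref{p-energy}). We write $E(t)=E(u(t))$ and $L(t)=L(u(t))$,
with initial values $E_0$ and $L_0$. We begin with the Caputo kernel.

\begin{theorem}
\label{t-caputo}
Let $u$ solve \eqref{CH} or \eqref{MBE}. Let $0<\beta\leq\alpha\leq1$ with $\beta<1$, and put
$$c=\tfrac12c_0(1-\beta),\qquad t_0^\alpha=\max\{1,L_0^3\}.$$
\begin{itemize}
\item[{\rm(i)}] For every $t\geq t_0$,
$$\frac\beta{t^\beta}\int_0^ty^{\beta-1}E(y)\d y\geq c\,t^{-\alpha/3}.$$
\item[{\rm(ii)}] For every $\theta\in(0,1)$ and $T\geq t_0$, the set
$\B=\{t\in[t_0,T]:E(t)<\theta c\,t^{-\alpha/3}\}$ satisfies
$$\int_\B\frac{\d t}t\leq\frac1{\beta(1-\theta)}\Big[\frac\alpha3\log T+\log\frac{E_0}c\Big].$$
\item[{\rm(iii)}] For every $t\geq0$,
$$E(t)\geq\frac{c_0}{1+L_0+2\sqrt{E_0t^\alpha}}.$$
\end{itemize}
\end{theorem}

The constants do not depend on $\Lambda$. If $\beta$ is close to $\alpha$ and $\theta$ is small,
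the coefficient of $\log T$ in (ii) is close to $1/3$.
For $\alpha=1$, point (i) and the H\"older inequality return the bounds of \cite{KO,KY} on the time averages of $E^r$, $r>1$.

For a general kernel, the role of $t^\alpha$ is played by $\lambda(t)$.

\begin{theorem}
\label{t-general}
Assume {\bf (K1)}-{\bf (K2)}, and let $u$ solve \eqref{EQ}.
Let $\gamma\in(0,1)$, let $w$ be as in Lemma \ref{l-weight}, and put $c=\frac12c_0(1-\gamma)$.
If $\lambda(t_0)\geq\max\{1,L_0^3\}$, then
$$\frac1{w(t)}\int_0^t\dot w(y)E(y)\d y\geq c\,\lambda(t)^{-1/3},\quad\forall t\geq t_0.$$
For $\theta\in(0,1)$ and $T\geq t_0$, the set
$\B=\{t\in[t_0,T]:E(t)<\theta c\,\lambda(t)^{-1/3}\}$ satisfies
$$\int_\B\frac{\dot w}w\,\d t\leq\frac1{1-\theta}\Big[\frac13\log\lambda(T)+\log\frac{E_0}c\Big].$$
Besides, $E(t)\geq c_0\big[1+L_0+\sqrt{2E_0\lambda(t)}\,\big]^{-1}$ for every $t\geq0$.
\end{theorem}

The last result goes in the opposite direction.

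\begin{theorem}
\label{t-opt}
For every $\alpha\in(0,1]$ there are $\delta_*,C>0$ with the following property.
If $-1<m<-1+\delta_*$ and $\Lambda$ is large enough, depending on $\alpha$ and $m$,
then \eqref{CH} has a solution with mean $m$ such that $E_0\leq1$, $L_0\leq C\log^2\Lambda$ and
\begin{equation}
\label{fast}
E(t)\leq\frac C\Lambda+C\min\bigg\{1,\Big(\frac{\Lambda^2}{t^\alpha}\Big)^{3/2}\bigg\},\qquad0<t^\alpha\leq\Lambda^4.
\end{equation}
If $\alpha=1$, then also $E(t)\leq C/\Lambda$ for all $t\geq C\Lambda^2\log\Lambda$.
\end{theorem}

\begin{remark}
For these solutions $t_0$ grows only like a power of $\log\Lambda$. Fixing $m$ and letting $\Lambda\to\infty$, we draw three conclusions.

\smallskip
\noindent
$\bullet$ {\it The exponent is optimal.} If $\beta=\alpha<1$, the average in Theorem \ref{t-caputo}(i)
is at most $Ct^{-\alpha/3}$ when $t^\alpha=\Lambda^3$.
If $\alpha=1$ and $\beta\geq1/2$, it is at most $C_\beta t^{-\beta/(2\beta+1)}$ when $t=\Lambda^{2+1/\beta}$,
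and this exponent tends to $1/3$ as $\beta\to1$.

\smallskip
\noindent
$\bullet$ {\it The pointwise bound is false.} When $t^\alpha=\Lambda^{8/3}$, we have $E(t)\leq Ct^{-3\alpha/8}$,
which is much smaller than $t^{-\alpha/3}$.

\smallskip
\noindent
$\bullet$ If $\alpha=1$, then $t^{1/3}E(t)\to0$ uniformly on $[C\Lambda^2\log\Lambda,\Lambda^3/\log\Lambda]$.
So the fraction $1/3$ in (ii) is optimal, and so is the exponent $1/2$ in (iii).
\end{remark}

\begin{remark}
Theorem \ref{t-opt} concerns off-critical mixtures starting from a supersaturated state.
It does not decide whether a pointwise bound holds for $m=0$, or under the smallness assumption on $E_0$ made in \cite{KO}.
We do not prove optimality for \eqref{MBE}.
\end{remark}

\section{A Key Inequality}

\noindent
Let $\mu_t(s)\geq0$ be a Borel function of $0<s<t\leq T$ with the following properties.

\smallskip
\begin{itemize}
\item[{\bf (M1)}] For every $y\in(0,T)$, the map $t\mapsto\mu_t(t-y)$ is nonincreasing on $(y,T]$.
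\smallskip
\item[{\bf (M2)}] The mass $\kappa(t)=\int_0^t\mu_t(s)\d s$ is finite and nondecreasing.
\end{itemize}

\smallskip
\noindent
Given $g\in W^{1,1}(0,T;\h)$, we define
$$z(t)=\int_0^t\mu_t(s)g(t-s)\d s.$$

\begin{theorem}
\label{t-key}
We have the inequality
$$\frac12\int_0^T\mu_T(s)\|g(T-s)\|^2\d s\leq\l g(T),z(T)\r-\int_0^T\l\dot g(t),z(t)\r\d t.$$
\end{theorem}

To prove it, we introduce the time-dependent spaces and the history variable
$$\M_t=L^2_{\mu_t}(0,t;\h),\qquad\eta^t(s)=g(t)-g(t-s).$$
The next lemma is a version of the main estimate of \cite[Section 5]{CDGP}.
We give a direct proof, because our kernels are not monotone in $s$, as is required there.

\begin{lemma}
\label{l-hist}
We have
$$\|\eta^T\|_{\M_T}^2\leq2\int_0^T\l\dot g(t),\eta^t\r_{\M_t}\d t.$$
\end{lemma}

\begin{proof}
All the integrals below converge absolutely, since $\kappa$ and $g$ are bounded and $\dot g$ is summable.
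Fix $y$, and let $N(t)=\|g(t)-g(y)\|^2$. By {\bf (M1)}, for each $a>0$ the set of $t$ where $\mu_t(t-y)>a$
is empty or an interval with endpoints $y$ and $t_a$. The integral of $\dot N$ on this interval is $N(t_a)\geq0$,
and $t_a=T$ if $a<\mu_T(T-y)$. Integrating in $a$, we get for a.e.\ $y$
$$\mu_T(T-y)N(T)\leq\int_y^T\mu_t(t-y)\dot N(t)\d t.$$
An integration in $y$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-key}]
Expanding the square,
$$\|\eta^T\|_{\M_T}^2=\kappa(T)\|g(T)\|^2-2\l g(T),z(T)\r+\int_0^T\mu_T(s)\|g(T-s)\|^2\d s.$$
Besides, $\l\dot g,\eta^t\r_{\M_t}=\kappa\l\dot g,g\r-\l\dot g,z\r$, and {\bf (M2)} gives
$$2\int_0^T\kappa\l\dot g,g\r\d t\leq\kappa(T)\|g(T)\|^2.$$
Inserting these relations in Lemma \ref{l-hist}, the terms containing $\kappa(T)$ cancel.
\end{proof}

\section{Weighted Energy Estimates}

\noindent
Well-posedness for equations of this type, together with the case $w=1$ of \eqref{WE} below, goes back to Akagi \cite{AKA}.
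We run the usual Moreau-Yosida scheme \cite{BRE} in order to justify the estimate with weights.

\begin{proposition}
\label{p-energy}
Equation \eqref{EQ} has a unique solution. For every admissible $w$ and every $t>0$,
\begin{gather}
\label{WE}
w(t)E(t)+\frac12\big[\ell*(w\|f\|^2)\big](t)\leq w(0)E_0+\int_0^t\dot w(y)E(y)\d y,\\
\label{CS}
\|u-u_0\|^2\leq\big[\ell*\|f\|\big]^2\leq\big[\ell*(1/w)\big]\big[\ell*(w\|f\|^2)\big].
\end{gather}
\end{proposition}

\begin{proof}
If $z$ is the difference of two solutions, then \eqref{subd} and Lemma \ref{l-conv} give
$\|z\|^2\leq\frac12\ell*\|z\|^2$. Hence $z=0$ by the Gronwall Lemma.

For $\eps\in(0,1)$, let
$$E_\eps(u)=\min_v\Big[E(v)+\frac1{2\eps}\|v-u\|^2\Big].$$
Then $0\leq E_\eps\leq E$, and $\nabla E_\eps$ is Lipschitz, with some constant $K$.
The Picard iterates $u^j$ starting from $u_0$ converge to the solution of
$$u_\eps=u_0+\ell*f_\eps,\qquad f_\eps=-\nabla E_\eps(u_\eps).$$
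They satisfy $\|\dot u^{j+1}\|\leq\ell\,\|\nabla E_\eps(u_0)\|+K\ell*\|\dot u^j\|$.
So their derivatives are dominated by a fixed locally summable function, and $u_\eps$ and $f_\eps$ are locally absolutely continuous.

We apply Theorem \ref{t-key} to $g=wf_\eps$, with the kernel $\mu_t$ in \eqref{aging}.
Since $\mu_t(t-y)=\ell(t-y)/w(y)$, condition {\bf (M1)} follows from {\bf (K1)}.
Since $\kappa=\ell*(1/w)$, condition {\bf (M2)} is the admissibility of $w$.
As $z=u_\eps-u_0$, we obtain
$$\frac12\big[\ell*(w\|f_\eps\|^2)\big](t)\leq\int_0^tw\l f_\eps,\dot u_\eps\r\d y
=-\int_0^tw\,\frac{\d}{\d y}E_\eps(u_\eps)\d y.$$
An integration by parts gives \eqref{WE} for the approximate problem. In particular, for $w=1$,
\begin{equation}
\label{unif}
E_\eps(u_\eps)+\tfrac12\ell*\|f_\eps\|^2\leq E_0,
\end{equation}
and $f_\eps$ is bounded in $L^2(0,T;\h)$ for every $T$.

The point $\hat u_\eps=u_\eps+\eps f_\eps$ satisfies $-f_\eps\in\partial E(\hat u_\eps)$ and
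$E_\eps(u_\eps)=E(\hat u_\eps)+\frac\eps2\|f_\eps\|^2$.
By \eqref{subd}, Lemma \ref{l-conv} and \eqref{unif}, the difference $z=u_\eps-u_{\eps'}$ fulfills
$$\|z\|^2\leq\ell*\|z\|^2+C(\eps+\eps')E_0.$$
Thus $u_\eps$ converges locally uniformly to some $u$. So does $\hat u_\eps$, as $\eps\|f_\eps\|^2\leq2E_0$.
Along a subsequence, $f_\eps\rightharpoonup f$ in $L^2(0,T;\h)$ and, for each fixed $t$, in $L^2$ of the measure $\ell(t-y)\d y$ on $(0,t)$.
Hence $u=u_0+\ell*f$ everywhere, and $-f\in\partial E(u)$ a.e.\ by the demiclosedness of the subdifferential.

It remains to pass to the limit in \eqref{WE}. The left-hand side is lower semicontinuous. For the right-hand side, \eqref{subd} gives
$$|E(\hat u_\eps)-E(u)|\leq\big(\|f_\eps\|+\|f\|\big)\|\hat u_\eps-u\|+\tfrac18\|\hat u_\eps-u\|^2.$$
So $E_\eps(u_\eps)\to E(u)$ in $L^1(0,T)$. These functions are bounded by $E_0$, and $\dot w$ is summable.
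This proves \eqref{WE}, whereas \eqref{CS} is the Cauchy-Schwarz inequality.
\end{proof}

\section{Proof of the Coarsening Bounds}

\begin{proof}[Proof of Theorem \ref{t-general}]
Taking $w=1$ in Proposition \ref{p-energy}, we find
$$E(t)\leq E_0,\qquad L(t)\leq L_0+\sqrt{2E_0\lambda(t)}.$$
The last claim of the theorem then follows from Lemma \ref{l-int}.

Let now $w$ be as in Lemma \ref{l-weight}, and call
$$\bar E(t)=\frac1{w(t)}\int_0^t\dot w(y)E(y)\d y\leq E_0.$$
Since $w(0)=0$, Proposition \ref{p-energy} yields
\begin{equation}
\label{master}
E(t)+\frac{1-\gamma}{4\lambda(t)}\|u(t)-u_0\|^2\leq\bar E(t).
\end{equation}
Fix $t\geq t_0$. If $E(t)\geq\frac12c_0\lambda(t)^{-1/3}$, the same bound holds for $\bar E(t)$.
Otherwise, $E(t)\leq c_0$, and Lemma \ref{l-int} gives $L(t)\geq2\lambda(t)^{1/3}$.
As $L_0\leq\lambda(t)^{1/3}$, we have $\|u(t)-u_0\|\geq\lambda(t)^{1/3}$, and \eqref{master} entails
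$\bar E(t)\geq\frac14(1-\gamma)\lambda(t)^{-1/3}$. In either case,
$$\bar E(t)\geq c\,\lambda(t)^{-1/3}.$$

In particular, $E<\theta\bar E$ on $\B$. Since $E\leq\bar E$ everywhere and
$$-\frac{\d}{\d t}\log\bar E=\Big(1-\frac E{\bar E}\Big)\frac{\dot w}w,$$
an integration on $[t_0,T]$ gives
$$(1-\theta)\int_\B\frac{\dot w}w\,\d t\leq\log\frac{\bar E(t_0)}{\bar E(T)}\leq\log\frac{E_0\lambda(T)^{1/3}}c.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-caputo}]
Point (iii) follows from Theorem \ref{t-general} and \eqref{caputo}.
For (i) and (ii), take $w=t^\beta$. By \eqref{w-caputo}, inequality \eqref{master} holds with $\beta$ and $t^\alpha$
in place of $\gamma$ and $\lambda(t)$, and the rest of the argument is unchanged.
\end{proof}

\section{Optimality}

\noindent
This section proves Theorem \ref{t-opt}. The kernel is \eqref{caputo}, and $m=-1+\delta$.
We take $\delta$ small depending on $\alpha$, and then $\Lambda$ large depending on $\alpha$ and $\delta$.
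The generic constant $C$ depends only on $\alpha$.
The interplay of energy, dissipation and distance used below is inspired by the relaxation method of \cite{COW,OW}.

\subsection{States with one interface}
Our solution is an even function of a single space variable.
So we work on $I=(0,\Lambda)$, and the derivatives of odd order vanish at the endpoints.
Denoting by $\|\cdot\|_2$ and $\|\cdot\|_\infty$ the usual norms on $I$, we set
$$p=-u_{xx}+W'(u),\qquad J=p_x,\qquad D=\|J\|_2^2,\qquad\EE(u)=\int_I\Big[\frac12u_x^2+W(u)\Big].$$
Thus $\EE=\Lambda E$ and $D=\Lambda\|f\|^2$. The {\it kink} centered at $z$ is
$$v_z(x)=-\tanh\frac{x-z}{\sqrt2},$$
and its energy on the line is $\EE_*=\int_{-1}^1\sqrt{2W}$. The next lemma is proved in the Appendix.

\begin{lemma}
\label{l-kink}
There are absolute constants $\eps_0,\eps_1\in(0,\frac1{20}]$ and $\rho_0,C_0,C>0$ such that the following holds.
Let $u\in\C^3(\bar I)$, with $u_x=0$ at the endpoints, satisfy
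$$\|u-v_z\|_\infty\leq\eps_0,\qquad\|p\|_\infty\leq\eps_1,\qquad\rho\leq z\leq\Lambda-\rho,$$
for some $z$ and some $\rho\geq\rho_0$. Then:
\begin{itemize}
\item[{\rm(i)}] $u$ has a zero $z'$ with $|z'-z|\leq1$ and $\|u-v_{z'}\|_\infty\leq\eps_0/2$.
\smallskip
\item[{\rm(ii)}] $\EE(u)\leq C(1+\Lambda^2D+\Lambda\e^{-\rho})$.
\smallskip
\item[{\rm(iii)}] For $Y\in H^2(I)\cap H_0^1(I)$, let
$$Q=\int_I\big[Y_{xx}^2+W''(u)Y_x^2\big],\qquad\sigma=\|J\|_\infty+\e^{-\rho},\qquad B=Q+C_0\sigma^2\|Y\|_2^2.$$
Then $B\geq0$, and $\|Y\|_\infty^2\leq C\big(r^{-1}\|Y\|_2^2+rB\big)$ for every $r\geq1$.
\end{itemize}
\end{lemma}

\subsection{The initial datum}
Put $R=\log^2\Lambda$. Cutting off the tails of $v_R$, we get a smooth function $\tilde v$, odd about $R$,
equal to ${\rm sgn}(R-x)$ for $|x-R|\geq R/2$, and within $C\e^{-R/4}$ of $v_R$ in $\C^3$.
For $q>0$ small, let $m_\pm=\pm1+q/2+O(q^2)$ be the solutions of $W'(m_\pm)=q$ near $\pm1$. We define
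$$u_0=\frac{m_++m_-}2+\frac{m_+-m_-}2\,\tilde v.$$
Its mean is $m_-+(m_+-m_-)R/\Lambda$, and we choose $q\in[\delta,3\delta]$ so that this equals $m$.
A direct computation gives $E_0\leq1$, $L_0\leq CR$ and
\begin{equation}
\label{init}
\|u_0-v_R\|_\infty+\|p(0)\|_\infty\leq C\delta,\qquad D(0)\leq C\delta^2.
\end{equation}

The corresponding solution is smooth in $x$. More precisely, $u$ and $t\dot u$ belong to $\C([0,\infty),H^j(\Omega))$ for every $j$,
and $t\dot u$ vanishes at $t=0$. Indeed, inverting the linear part,
$$u=\mathsf M_{\alpha,1}(-t^\alpha\partial_x^4)u_0
+\big[t^{\alpha-1}\mathsf M_{\alpha,\alpha}(-t^\alpha\partial_x^4)\partial_x^2\big]*W'(u),$$
where $\mathsf M$ denotes the Mittag-Leffler functions.
The operator in brackets has norm $O(t^{\alpha/2-1})$ on $H^j$, so the equation is locally solvable in $H^j$ by contraction.
The solution is global, since the energy bounds $\|u\|_\infty$, and
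$\|W'(u)\|_{H^j}$ is then at most linear in $\|u\|_{H^j}$.
Finally, $u(\theta\,\cdot)$ solves an equation of the same form, depending smoothly on $\theta>0$.
By the Implicit Function Theorem, it is differentiable at $\theta=1$ in $\C([0,T],H^j)$, with derivative $t\dot u$
(this is the parameter trick of \cite{ANG}).

We introduce
$$h(x,t)=\int_0^x[u(\xi,t)-u_0(\xi)]\d\xi,\qquad Y=t\dot h,$$
which vanish at the endpoints of $I$. The equation reads $h=\ell*J$.
Differentiating the identity $h(\theta\,\cdot)=\theta^\alpha\ell*J(\theta\,\cdot)$ at $\theta=1$, we get
\begin{equation}
\label{Yeq}
Y=\ell*(t\dot J+\alpha J).
\end{equation}
In particular, $Y=O(t^\alpha)$ in every $H^j$ as $t\to0$, and
\begin{equation}
\label{Jeq}
J=k*(Y/t).
\end{equation}
Here $k(s)=s^{-\alpha}/\Gamma(1-\alpha)$ if $\alpha<1$, and $k$ is the Dirac mass if $\alpha=1$, so that $k*\ell=1$.

\subsection{No new interface appears}
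Let $Q,\sigma,B$ be as in Lemma \ref{l-kink}, for this $Y$ and $\rho=R/2$. Put
$$X=\|Y\|_2^2+2\,\ell*B,\qquad\tau(t)=1+t^{\alpha/2}.$$
For a small $\eps_2=\eps_2(\alpha)$, fixed in Lemma \ref{l-smooth} before $\delta$ is chosen, consider the conditions

\smallskip
\begin{itemize}
\item[(a)] $\|u(t)-v_z\|_\infty\leq\eps_0$ for some $z\in[R/2,\Lambda/2]$;
\item[(b)] $\|p(t)\|_\infty\leq\eps_1$;
\item[(c)] $X(t)\leq\eps_2t^{2\alpha}/\tau(t)$.
\end{itemize}

\begin{proposition}
\label{p-boot}
Conditions {\rm(a)-(c)} hold whenever $t^\alpha\leq\Lambda^4$.
\end{proposition}

By \eqref{init} and \eqref{Yeq}, we have $\limsup_{t\to0}t^{-2\alpha}X\leq C\delta^2$. So (a)-(c) hold for small $t$.
In the next two lemmas we assume that they hold on $[0,t_*]$, with $0<t_*^\alpha\leq\Lambda^4$,
and all the estimates refer to this interval. We denote by $z=z(t)$ the zero of $u(t)$ given by Lemma \ref{l-kink}(i).

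\begin{lemma}
\label{l-en}
We have $R-C\leq z\leq\Lambda/4$, and
$$\ell*D\leq C\delta\,\frac{t^\alpha}\tau,\qquad
\int_KW(u)\leq C+C\delta\min\{\tau,\Lambda\}+C\delta^2|K|$$
for every interval $K\subset I$.
\end{lemma}

\begin{proof}
The bound $z\leq\Lambda/4$ follows from (a) and the conservation of the mean. Define the tilted potentials
$$W_\pm(a)=W(a)-W(m_\pm)-q(a-m_\pm).$$
Their difference $b=W_+-W_-=2q+O(q^2)$ is a constant in $[\delta,7\delta]$.
For $\pm a\in[-\frac12,2]$, the value $W_\pm(a)$ is comparable to $(a-m_\pm)^2$, and
\begin{equation}
\label{tilt}
W_\pm(a)=(1+O(\delta))\,W(a-m_\pm\pm1).
\end{equation}
Consider the functional
$$F(u,z)=\int_0^z\Big[\frac12u_x^2+W_+(u)\Big]+\int_z^\Lambda\Big[\frac12u_x^2+W_-(u)\Big].$$
By (a), both integrands are nonnegative along the solution. Since the mean is fixed,
$F(u,z)-\EE(u)-bz$ is a constant. Moreover, $F(u_0,R)\leq\EE_*+C\delta$ by \eqref{tilt}.
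Hence \eqref{WE} with $w=1$ gives
\begin{equation}
\label{Fup}
F(u,z)+\tfrac12\ell*D\leq\EE_*+C\delta+b(z-R).
\end{equation}

Let $F_+$ be the first integral in $F(u,z)$. There is $x_1\in(0,z)$ with $(u(x_1)-m_+)^2\leq CF_+/z$.
Since $u(z)=0$, the Young inequality and \eqref{tilt} yield
$$F_+\geq\int_0^{u(x_1)}\sqrt{2W_+}\geq\frac{\EE_*}2-C\delta-\frac{CF_+}z.$$
As $z\geq R/2-1\geq1/\delta$, we get $F_+\geq\EE_*/2-C\delta$. The second integral is treated in the same way.
So $F(u,z)\geq\EE_*-C\delta$, and \eqref{Fup} implies
$$z\geq R-C,\qquad\ell*D\leq C\delta(1+|z-R|).$$
If $z-R$ exceeds a large absolute constant, then $h_x=u-u_0\geq1$ on an interval of length $(z-R)/2$.
In that case, by \eqref{CS},
$$(z-R)^3\leq C\|h\|_2^2\leq Ct^\alpha\,\ell*D\leq Ct^\alpha(z-R).$$
Therefore $|z-R|\leq C\min\{\tau,\Lambda\}$. This proves the bound on $\ell*D$ for $t\geq1$, where
$\tau$ is comparable to $t^\alpha/\tau$.
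The bound on $\int_KW(u)$ follows from \eqref{Fup}, since $W(u)\leq CW_\pm(u)+C\delta^2$ on the respective sides of $z$.

For $t\leq1$, we use \eqref{WE}, \eqref{subd} at $u_0$, and $\|h\|_2^2\leq\lambda\,(\ell*D)$, to get
$$\tfrac12\ell*D\leq\EE(u_0)-\EE(u)\leq\big[D(0)\lambda\,(\ell*D)\big]^{1/2}+\tfrac18\lambda\,(\ell*D).$$
Here $\lambda\leq2$, so $\ell*D\leq16\lambda D(0)\leq C\delta^2t^\alpha$.
\end{proof}

The next lemma converts integral bounds on $J$ into pointwise ones.

\begin{lemma}
\label{l-smooth}
Let $\eps_2$ be small enough, depending only on $\alpha$. Let $G$ be a function such that
$t^{-\alpha/2}G$ is nondecreasing, $\inf t^{-2\alpha}G>0$ and $(\ell*\|J\|_2)^2\leq G$. Then
$$X\leq16\,G,\qquad D\leq Ct^{-2\alpha}G.$$
\end{lemma}

\begin{proof}
Since $Y_x=t\dot u$, two integrations by parts give $\int_It\dot JY=-Q$.
So \eqref{Yeq} and Lemma \ref{l-conv} imply
\begin{equation}
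\label{Xin}
X\leq2\,\ell*\big[C_0\sigma^2\|Y\|_2^2+\|J\|_2\|Y\|_2\big].
\end{equation}
We first estimate $\sigma$. By (c),
$$\int_0^tB\,\d y\leq\frac{(\ell*B)(t)}{\ell(t)}\leq C\eps_2\frac{t^{1+\alpha}}{\tau(t)}.$$
Using Lemma \ref{l-kink}(iii) with $r=\tau(t)$, along with (c) and $t^\alpha\leq\tau^2$, we obtain
\begin{equation}
\label{dyad}
\int_{t/2}^t\|Y\|_\infty^2\d y\leq C\eps_2t^{1+\alpha}.
\end{equation}
By \eqref{Jeq} and the Cauchy-Schwarz inequality,
$$\|J\|_\infty^2\leq\big[k*t^{\alpha/2-1}\big]\big[k*(t^{-1-\alpha/2}\|Y\|_\infty^2)\big],$$
and the first factor is a constant times $t^{-\alpha/2}$.
We multiply by $t^{\alpha/2}$, convolve with $\ell$, and sum \eqref{dyad} over dyadic intervals. This gives
$$\ell*(t^{\alpha/2}\|J\|_\infty^2)\leq C\int_0^ty^{-1-\alpha/2}\|Y\|_\infty^2\d y\leq C\eps_2t^{\alpha/2}.$$
Besides, $\e^{-R}t^\alpha\leq\e^{-R}\Lambda^4\leq\eps_2$ for $\Lambda$ large.
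Hence $\ell*(t^{\alpha/2}\sigma^2)\leq C\eps_2t^{\alpha/2}$. As $t^{-\alpha/2}G$ is nondecreasing, we can fix $\eps_2$ so that
$$2C_0\,\ell*(\sigma^2G)\leq G/2.$$

The number $N=\sup X/G$ is finite by (c). From \eqref{Xin} we read $N\leq N/2+2\sqrt N$, that is, $N\leq16$.
Finally, by \eqref{Jeq},
$$\|J\|_2\leq4\,(t^{-\alpha/2}G)^{1/2}\,\big[k*t^{\alpha/4-1}\big]\leq Ct^{-\alpha}G^{1/2}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Proposition \ref{p-boot}]
By continuity, it suffices to show that (a)-(c) on $[0,t_*]$ imply strictly better bounds at $t_*$.
For (a), this follows from Lemma \ref{l-kink}(i) and Lemma \ref{l-en}.

By \eqref{CS} and Lemma \ref{l-en}, we can apply Lemma \ref{l-smooth} with $G=C\delta t^{2\alpha}/\tau$. Thus
$$X\leq C\delta\,t^{2\alpha}/\tau,\qquad D\leq C\delta/\tau,$$
which improves (c) for $\delta$ small.

Given $x\in I$, take an interval $K\subset I$ containing $x$, of length $\min\{\delta^{-1/2}\tau,\Lambda\}$.
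By (a) and (b), the functions $u$ and $u_{xx}$ are bounded by absolute constants, and so is $u_x$.
Since $W'(u)^2\leq CW(u)$, Lemma \ref{l-en} gives
$$|p(x)|\leq(|K|D)^{1/2}+\Big|\fint_Kp\Big|
\leq(|K|D)^{1/2}+\frac C{|K|}+C\Big(\fint_KW(u)\Big)^{1/2}\leq C\delta^{1/4}.$$
This improves (b).
\end{proof}

\subsection{Conclusion of the proof of Theorem \ref{t-opt}}
Let $t^\alpha\leq\Lambda^4$. By Proposition \ref{p-boot} and Lemma \ref{l-kink}(ii),
\begin{equation}
\label{ED}
\EE\leq C+C\Lambda^2D.
\end{equation}
From \eqref{WE} with $w=1$, we know that $\EE\leq\Lambda$ and $\ell*D\leq2\Lambda$.
So Lemma \ref{l-smooth} applies with $G=C\Lambda t^\alpha$, and gives $D\leq C\Lambda t^{-\alpha}$. Hence
$$\EE\leq C+C\Lambda\min\{1,\Lambda^2t^{-\alpha}\}.$$
We now use \eqref{WE} with $w=t^{\alpha/2}\leq\Lambda^2$, to get
$$\ell*(wD)\leq Cw+C\Lambda\int_0^\infty\min\{1,\Lambda^2a^{-2}\}\d a\leq C\Lambda^2.$$
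By \eqref{CS}, we can apply Lemma \ref{l-smooth} once more, with $G=C\Lambda^2t^{\alpha/2}$.
Thus $D\leq C\Lambda^2t^{-3\alpha/2}$, and \eqref{fast} follows from \eqref{ED}.

If $\alpha=1$, then $\dot\EE=-D$, and \eqref{ED} yields $\EE(t)\leq C+\Lambda\e^{-t/(C\Lambda^2)}$ for $t\leq\Lambda^4$.
So $\EE$ is bounded by a constant at a time $C\Lambda^2\log\Lambda$, and it does not increase afterwards.
\qed

\section*{Appendix: States Close to a Kink}

\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

\noindent
We prove Lemma \ref{l-kink}. We first take $\eps_0$ small, and then $\eps_1$ small and $\rho_0$ large.
The constants $C$ do not depend on these choices.

The functions $u$ and $u_{xx}$, hence $u_x$, are bounded by absolute constants.
Fix $x_0$ such that $|v_0(x)|\geq0.95$ for $|x|\geq x_0$. On $(0,z-x_0)$, the function $\varphi=u-1$ solves
$$-\varphi_{xx}+u(u+1)\varphi=p,\qquad\varphi_x(0)=0,$$
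with $u(u+1)\geq1$. We compare $\pm\varphi$ with $\|p\|_\infty+\cosh x/\cosh(z-x_0)$, and we argue in the same way to the right of $z$. This gives
\begin{equation}
\label{tail}
|u(x)-{\rm sgn}(z-x)|\leq\|p\|_\infty+C\e^{-|x-z|}.
\end{equation}

\subsection*{I. Proof of (i)}
Clearly $u$ has a zero $z'$, and $|v_z(z')|\leq\eps_0$ forces $|z'-z|\leq1$.
Take any sequence of such functions with $\|p\|_\infty\to0$ and $\rho\to\infty$.
Along a subsequence, $u(z'+\cdot)$ converges locally uniformly to a solution of $U''=W'(U)$ on $\R$,
with $U(0)=0$, lying within $\eps_0$ of a kink.
The bounded solutions of this equation are constant, periodic, or of the form $\pm v_a$. So $U=v_0$.
By \eqref{tail}, $\|u-v_{z'}\|_\infty\to0$, and the claim follows by contradiction.

\subsection*{II. Proof of (ii)}
The oscillation of $p$ is at most $(\Lambda D)^{1/2}$. Computing $\int_Ipu_x$ in two ways,
$$W(u(\Lambda))-W(u(0))=p(\Lambda)u(\Lambda)-p(0)u(0)-\int_IJu.$$
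Since $u(0)-u(\Lambda)\geq1$, we infer from \eqref{tail} that
$$\|p\|_\infty\leq C(\Lambda D)^{1/2}+C\|p\|_\infty^2+C\e^{-2\rho},$$
and the quadratic term is absorbed for $\eps_1$ small. Moreover,
$$\int_Iu_x^2=\int_I(p-W'(u))(u-v_z)+\int_Iu_xv_z'.$$
Using \eqref{tail} again, we get $\EE(u)\leq C(1+\Lambda\|p\|_\infty^2)$, which proves (ii).

\subsection*{III. Proof of (iii)}
On the line, the operator $-\partial_x^2+W''(v_0)$ has the simple eigenvalue $0$, with eigenfunction $|v_0'|$,
and the rest of its spectrum lies in $[3/2,\infty)$.
As $\rho\to\infty$, the first two Neumann eigenvalues of $-\partial_x^2+W''(v_z)$ on $I$ tend to $0$ and $3/2$.
The first eigenfunction approaches the normalized $|v_z'|$ in $L^2$ (see e.g.\ \cite{CHE}).

Let $\zeta$ be the first Neumann eigenvalue of $-\partial_x^2+W''(u)$, with normalized eigenfunction $\psi>0$.
Since $\|W''(u)-W''(v_z)\|_\infty\leq7\eps_0$, we can make $|\zeta|$ and the $L^2$-distance of $\psi$ from the normalized $|v_z'|$
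as small as we wish, and the second eigenvalue at least $1$.
The comparison argument used for \eqref{tail} gives $\psi\leq C\e^{-|x-z|}$.
By interpolation, $\|u_x-v_z'\|_\infty\leq C\eps_0^{1/2}$. Hence
$$\Big|\int_I\psi u_x\Big|\geq\frac1C,\qquad\int_{z-1}^{z+1}\psi\geq\frac1C.$$
We multiply the identity $-u_{xxx}+W''(u)u_x=J$ by $\psi$, to obtain
$$\zeta\int_I\psi u_x=\int_I\psi J+\big[\psi u_{xx}\big]_0^\Lambda.$$
Therefore $|\zeta|\leq C\sigma$.

Write $Y_x=a\psi+\varphi$, with $\varphi$ orthogonal to $\psi$. Then
$$Q\geq\zeta a^2+\|\varphi\|_2^2.$$
We extend $Y,\psi,\varphi$ by zero outside $I$. For $y\geq1$ and $x\in I$, integrating $Y_x$ we find
\begin{align*}
|a|&\leq C\big[|Y(z+y)|+|Y(z-y)|+y^{1/2}\|\varphi\|_2\big],\\
|Y(x)|&\leq|Y(x+y)|+C|a|+y^{1/2}\|\varphi\|_2.
\end{align*}
Averaging over $y\in(r,2r)$, we get an absolute constant $C_1$ such that
\begin{equation}
\label{agmon}
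a^2+\|Y\|_\infty^2\leq C_1\big(r^{-1}\|Y\|_2^2+r\|\varphi\|_2^2\big),\quad\forall r\geq1.
\end{equation}
We may assume $2C_1|\zeta|\leq1$. If $\zeta\neq0$, the choice $r=1/(2C_1|\zeta|)$ gives
$$|\zeta|a^2\leq\tfrac12\|\varphi\|_2^2+2C_1^2\zeta^2\|Y\|_2^2,$$
and this is trivial if $\zeta=0$. Since $|\zeta|\leq C\sigma$, we conclude that $B\geq\frac12\|\varphi\|_2^2$ for a suitable $C_0$.
The claim now follows from \eqref{agmon}.
\qed

\end{document}
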